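# Infinite-dimensional symmetry groups, Virasoro algebras and integrability of Hirota bilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The point symmetries of a scalar Hirota bilinear equation, of any order at least four and in any number of variables, are shown to be governed by a linear system of second order. A Virasoro subalgebra can occur only if the equation is weighted homogeneous and its weights obey a quadratic sum rule. In up to four variables the equations with such a subalgebra are classified completely, into eleven families. The symmetry algebra of the Kac–Wakimoto equation is found to be solvable and to contain a scaling absent from the earlier computation. Deleting the eighth-order part of that equation produces a Virasoro-invariant equation which fails both the Painlevé test and the three-soliton condition.

***Keywords:*** Lie symmetries, Hirota bilinear equations, Kac–Wakimoto equation, Virasoro algebra, integrability.

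***MSC:*** 35B06, 37K30, 17B66, 17B68.

## 1. Introduction

The point symmetry algebras of the Kadomtsev–Petviashvili (KP) and Davey–Stewartson equations contain a centreless Virasoro algebra [1, 2]. Such a subalgebra has therefore been used as a test of integrability [3], although some integrable equations lack it [4]. Singh [5] applied this test to the Kac–Wakimoto equation [6]

$$\begin{aligned}&u_{8x}+28u_xu_{6x}+28u_{xx}u_{5x}+70u_{xxx}u_{4x}+210u_x^2u_{4x}+420u_xu_{xx}u_{xxx}+420u_x^3u_{xx}\\&\qquad+a(u_{xxxy}+3u_yu_{xx}+3u_xu_{xy})+bu_{zz}+cu_{xt}=0 .\end{aligned}\tag{1}$$

Here $abc\neq0$, and we rescale $y,z,t$ so that $a=b=c=1$. With $u=2(\log\tau)_x$, equation (1) comes from

$$P(D)\,\tau\cdot\tau=0\tag{2}$$

with $P=p^8+p^3q+r^2+ps$, where $p,q,r,s$ stand for $D_x,D_y,D_z,D_t$. Sakovich [7] showed that (1) fails the Painlevé test, and Pekcan [8] that it fails the three-soliton condition. Singh listed symmetries with four arbitrary functions and found no Virasoro structure among them. He also asserted that non-integrable equations never have this structure.

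Symmetries of particular bilinear equations were computed in [9], and Virasoro invariance of variable-coefficient KP equations was settled in [10, 3]. Other work starts from realizations of the algebra and constructs invariant equations: see [11] for the KP algebra, [12, 13] for models in 3+1 dimensions, and [14] for realizations in three variables.

We decide the Virasoro test for the whole class (2) in up to four variables, with no bound on the order and no assumption on the realization (Theorem 3.3). We also obtain a necessary condition in every dimension (Theorem 3.2), complete the algebra of [5] (Theorem 2.2), and disprove the assertion above (Theorem 4.1). Several equations in our list are familiar, and others may occur among the models of [12, 13]. The new point is that the list is exhaustive.

## 2. Lie group analysis

Throughout, $P(p_1,\dots,p_d)$ is an even polynomial of degree $m\ge4$, with top-degree part $P_m$. Repeated indices are summed. Lower indices on $\xi^i$ and $\gamma$ denote $x$-derivatives, and upper indices on $P$ denote $p$-derivatives. With $\tau=e^{v/2}$, equation (2) reads

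$$F[v]:=P(\partial_h)\exp\Big(\tfrac12v(x+h)+\tfrac12v(x-h)-v(x)\Big)\Big|_{h=0}=0 .$$

Thus $F$ is $P_m(\partial)v$ plus terms of order at most $m-2$.

**Theorem 2.1.** *The point symmetries of (2) are the fields $\xi^i(x)\partial_{x^i}-\gamma(x)\partial_v$ for which, with some function $\nu(x)$,*

$$\xi^i_{jk}P^{jk}=0\quad(1\le i\le d),\qquad p_i\xi^i_jP^j+\tfrac12\gamma_{jk}P^{jk}=\nu P\tag{3}$$

*identically in $x$ and $p$.*

*Proof.* Write the characteristic as $\varphi=\xi^i(x,v)v_i+\eta(x,v)$. The invariance condition is

$$F'[\varphi]-\xi^i\frac{dF}{dx^i}=\nu F,\tag{4}$$

and the terms of order $m$ show that $\nu$ depends at most on $x,v,\nabla v$.

Derivatives of order $m-1$ arise in (4) only from $P_m(\partial)v$. Their products with second derivatives have the symbol

$$\tfrac12(\xi_v\cdot k)P_m^{ij}(k)l_il_j+(\xi_v\cdot l)P_m^i(k)l_i ,$$

which must vanish. Setting $l=k$ gives $\xi_v=0$. Their products with first derivatives then give $\eta_{vv}=0$. So $\eta=\sigma(x)v+\gamma(x)$ and $\nu=\nu(x)$.

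Next compare the terms with exactly $m$ differentiations in total. The linear ones give $\sigma P_m+p_i\xi^i_jP_m^j=\nu P_m$. Those of degree $m/2$, evaluated at $v_{ij}=p_ip_j$, give the same relation with $m\sigma/2$ in place of $\sigma$. Hence $\sigma=0$.

Now $\tau$ varies by $L\tau$, where $L=\xi^i\partial_i+\gamma/2$, and (4) becomes

$$2P(D)(L\tau)\cdot\tau=(\xi^i\partial_i+\nu+\gamma)\,P(D)\tau\cdot\tau .$$

This holds if and only if its polarization holds on all pairs $e^{(k\pm p)\cdot x/2}$. With $\mathcal D=\partial_{x^j}\partial_{p_j}$, the condition is

$$(\cosh\mathcal D-1)(P\xi^i)=0,\qquad p_i\sinh\mathcal D\,(P\xi^i)+(\cosh\mathcal D-1)(P\gamma)=\nu P .$$

Write $\cosh\mathcal D-1=\frac12\mathcal U\mathcal D^2$. The operator $\mathcal U=1+\mathcal D^2/12+\cdots$ is invertible on polynomials in $p$, so the first equation says $\mathcal D^2(P\xi^i)=0$. The second then reads

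$$G+\tfrac12\mathcal U\mathcal D^2(P\gamma)=0,\qquad G=p_i\mathcal D(P\xi^i)-\nu P .$$

With or without $\mathcal U$, its top-degree part makes $\nu$ a constant linear combination of the $\xi^i_j$. Hence $\mathcal D^2G=0$ and $\mathcal UG=G$, so $\mathcal U$ may be dropped. This gives (3). ∎

We encode a symmetry by $H=\xi^ip_i+\gamma$. The commutator becomes the Poisson bracket $\{H,K\}=H_{p_i}K_{x^i}-H_{x^i}K_{p_i}$. For polynomial $H$ put

$$\hat H=p_i\,\xi^i(\partial_p)+\gamma(\partial_p).$$

Let $\mathfrak g_0$ consist of the quadratic forms $K$ of this type with $\hat KP=\nu(K)P$ for a constant $\nu(K)$. System (3) says that the Hessian of $H$ lies in $\mathfrak g_0$ at every point $(x,p)$.

The formal symmetries therefore form the prolongation $\mathfrak g=\prod_{k\ge-2}\mathfrak g_k$ of $\mathfrak g_0$, in the sense of [15]. For $k\geq0$, the space $\mathfrak g_k$ consists of the $H$ that are homogeneous of degree $k+2$ and have all $k$-th partial derivatives in $\mathfrak g_0$.

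**Theorem 2.2.** *The point symmetry algebra of (1) is solvable. It is spanned by*

$$X_0=x\partial_x+5y\partial_y+4z\partial_z+7t\partial_t-u\partial_u$$

*and the generators of [5], in which the $f_i(t)$ are arbitrary:*

$$\partial_t,\quad\partial_y,\quad f_1\partial_z-\tfrac12zf_1'\partial_x-\tfrac16yzf_1''\partial_u,\quad f_2\partial_x+\tfrac13yf_2'\partial_u,\quad(zf_3+f_4)\partial_u .$$

*Proof.* We first solve (3) for $P=p^8+p^3q+r^2+ps$. Put $\Lambda=\xi^ip_i$. The parts of degree $8,6,4,2,0$ of the second equation give, with $\kappa=\nu/8$,

$$\Lambda_x=\kappa p,\qquad\gamma_{xx}=0,\qquad\Lambda_y=5\kappa q,$$
$$2r\Lambda_z+p\Lambda_t+3\gamma_{xy}p^2=8\kappa r^2+7\kappa ps,\qquad\gamma_{xt}+\gamma_{zz}=0 .$$

So $\xi^y$ depends only on $y$ and $\xi^t$ only on $t$, which makes $\kappa$ constant. Integration yields

$$\xi^x=\kappa x-\tfrac12zf_1'+f_2,\quad\xi^y=5\kappa y+c_2,\quad\xi^z=4\kappa z+f_1,\quad\xi^t=7\kappa t+c_1,$$
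$$-\gamma_x=-\tfrac16yzf_1''+\tfrac13yf_2'+zf_3+f_4 .$$

The first equation of (3) also holds. On $u=v_x$ these fields act as the listed generators.

Conversely, take a point symmetry of (1), which is $dF/dx=0$. No seventh derivatives occur in (1), so the first part of the proof of Theorem 2.1 gives a characteristic $\xi^i(x)u_i+\sigma u+\eta_0$. The eighth-order terms give $\xi^y_x=\xi^z_x=\xi^t_x=0$ and the multiplier $\sigma+8\kappa$, where $\kappa=\xi^x_x$. The terms $u_xu_{6x}$ and $u_{7x}$ then give $\sigma=\kappa$ and $\kappa_x=0$.

The characteristic is thus the total $x$-derivative of $\varphi=\xi^iv_i+\gamma$, with $\gamma_x=\eta_0$. Moreover $F'[\varphi]-\xi^i\,dF/dx^i-8\kappa F$ has zero total $x$-derivative. It is a function of $y,z,t$, and we remove it by adding a function of $y,z,t$ to $\gamma$. So the symmetry is one of those already found.

Finally, commutators have $\kappa=0$. Such fields are strictly triangular in the order $t,y,z,x,u$, which proves solvability. ∎

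## 3. Classification of Virasoro-invariant equations

The Virasoro algebra, with or without centre, contains the simple infinite-dimensional algebra $\mathfrak w=\mathbb C[t]\partial_t$. We call $P$ *Virasoro-invariant* if the point symmetry algebra of (2) on some domain contains a subalgebra isomorphic to $\mathfrak w$.

We work over $\mathbb C$. Taking Taylor series at a suitable point embeds this subalgebra in $\mathfrak g$, by simplicity. Our necessary conditions use only that embedding, so after complexification they also apply to smooth real symmetries.

Two polynomials are *equivalent* if they are related by linear changes of variables, nonzero constant factors, and maps $P\mapsto e^{c(\partial_p)}P$ with $c$ a quadratic form. The last map is the substitution $v\mapsto v+c(x)$. We call $P$ *essential* if no nonzero directional derivative annihilates it.

### 3.1. Construction of an invariant of the adjoint action

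For $K\in\mathfrak g_0$, let $A_K$ be the matrix of its vector field. For $Y=\xi^ip_i+\gamma\in\mathfrak g_1$, let $\nu_Y$ be its multiplier in (3), and define the linear form $\lambda_Y=2\nu_Y+\operatorname{div}\xi$. For a constant vector $e$ we have $\nu_Y(e)=\nu(\partial_eY)$ and $A_{\partial_eY}=\xi'(e)$, where $\xi'$ is the Jacobian matrix.

**Lemma 3.1.** *If $P$ is essential, $K\in\mathfrak g_0$ and $Y\in\mathfrak g_1$, then*

$$\lambda_{\{K,Y\}}(e)=\lambda_Y(A_Ke)=3\operatorname{tr}\big(A_K\,\xi'(e)\big).\tag{5}$$

*Proof.* An element of $\mathfrak g_0$ without momenta lowers degrees, so it annihilates $P$. The condition $Y\in\mathfrak g_1$ means

$$\xi^i(\partial)P=0,\qquad\big(p_i\xi^i_k(\partial)+\gamma_k(\partial)\big)P=(\nu_Y)_kP .$$

Let $A$ be $A_K$ or the identity, and let $a(x)=Ax$. Then $a\cdot\nabla\xi^i$, which is $\{K,\xi^i\}$ or $2\xi^i$, annihilates $P$. Apply $a^k(\partial)$ to the second equation and sum over $k$:

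$$(a\cdot\nabla\gamma)(\partial)P=\big(\nu_Y\circ A-\operatorname{tr}(A\xi')\big)(\partial)P .\tag{6}$$

For the identity matrix this is

$$3\gamma(\partial)P=(\nu_Y-\operatorname{div}\xi)(\partial)P .\tag{7}$$

Now let $A=A_K$ and $K=a^ip_i+c(x)$. The element $\{K,Y\}$ has divergence $(\operatorname{div}\xi)\circ A$. Its multiplier is $\nu_Y\circ A$, because $\nu$ vanishes on $\{\mathfrak g_0,\mathfrak g_0\}$. This proves the first equality in (5).

The momentum-free part of $\{K,Y\}$ is $a\cdot\nabla\gamma-\xi\cdot\nabla c$, and $\xi\cdot\nabla c$ annihilates $P$. Apply (7) to $\{K,Y\}$ and compare with (6). Since $P$ is essential,

$$3\nu_Y\circ A-3\operatorname{tr}(A\xi')=(\nu_Y-\operatorname{div}\xi)\circ A ,$$

which is the second equality. ∎

**Theorem 3.2.** *Let $P$ be essential and Virasoro-invariant, in any number $d=n+1$ of variables. Then $P$ is equivalent to*

$$s\,R(p_1,\dots,p_n)+Q(p_1,\dots,p_n),\qquad R\ne0,$$

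*where $R$ and $Q$ have weighted degrees $\delta$ and $\delta+1$ for rational weights $w_1,\dots,w_n$ satisfying*

$$\sum_{i=1}^nw_i(3w_i-1)=2\delta .\tag{8}$$

*Proof.* The algebra $\mathfrak g_0$ belongs to an algebraic group, the stabilizer of the line $\mathbb CP$. Choose a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak u$, with $\mathfrak h$ a maximal torus and $\mathfrak u$ its nilpotent part [16]. After an equivalence, $\mathfrak h$ consists of diagonal linear fields.

The invariant form $\operatorname{tr}(A_KA_{K'})$ is positive definite on the rational part of $\mathfrak h$. Hence its kernel is the unipotent radical $\mathfrak n$, and $\mathfrak u^\perp=\mathfrak b$, $\mathfrak b^\perp=\mathfrak u$.

Suppose first that every $\lambda_Y$ vanishes. By (5), every element of $\mathfrak g$ satisfies $\xi'(x)-\xi'(0)\in A_{\mathfrak n}$. So $H\mapsto\xi'(0)\bmod A_{\mathfrak n}$ is an antihomomorphism to a finite-dimensional algebra. Its kernel consists of strictly triangular fields and is solvable. Then $\mathfrak g$ cannot contain $\mathfrak w$, a contradiction.

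The forms $\lambda_Y$ therefore make up a nonzero $\mathfrak g_0$-module. Choose a $\mathfrak b$-eigenvector $t$ in it, so that $t\circ A_K=\epsilon(K)t$ for $K\in\mathfrak b$. Choose an $\mathfrak h$-weight vector $Y$ with $\lambda_Y=t$. Complete $t$ to weight coordinates $t,x^1,\dots,x^n$, with momenta $s,p_1,\dots,p_n$. By (5),

$$3\operatorname{tr}(A_KA_{\partial_eY})=\epsilon(K)\,t(e)\qquad(K\in\mathfrak b).$$

Hence $\partial_tY\in\mathfrak b$, and all other first derivatives of $Y$ lie in $\mathfrak u$.

Write $\partial_tY=E+N$ with $E\in\mathfrak h$ and $N\in\mathfrak u$. Both have $\mathfrak h$-weight zero. Since $2\nu(E)+\operatorname{tr}A_E=\lambda_Y(\partial_t)=1$, we have $E\ne0$. The last display identifies $3E$ with the vector dual to the weight $\epsilon$. So $E$ is rational and $\epsilon(E)>0$. Rescale $Y$ so that

$$E=ts+\sum w_ix^ip_i .$$

The $t$-component of $Y$ is now $t^2/2$, so (3) gives $P_{ss}=0$. Thus $P=sR+Q$, with $R\neq0$ because $P$ is essential. It is weighted homogeneous because $E\in\mathfrak g_0$, and $\nu(E)=\delta+1$. Finally, (5) with $K=E$ and $e=\partial_t$ reads

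$$3\Big(1+\sum w_i^2\Big)=2(\delta+1)+1+\sum w_i ,$$

which is (8). ∎

The proof gives more, and we record what is needed below. The *weight* of a Hamiltonian means its eigenvalue under $\{E,\cdot\}$, so $x^i$ has weight $w_i$ and $p_i$ has weight $-w_i$. The element $Y$ has weight one and the form

$$Y=\tfrac12t^2s+\tfrac12t^2C+tB+H,\qquad B=\sum w_ix^ip_i+N',\qquad N=tC+N' .$$

Here $C,B,H$ are linear, quadratic and cubic in the $x^i,p_i$. The linear part of $N'$ is nilpotent, and the vector part of $H$ is strictly triangular in suitable weight coordinates.

Elements of $\mathfrak u$ annihilate $P$. So for each $\theta$ among the $x^i,p_i$ we have, with subscripts denoting partial derivatives,

$$\hat H_\theta R=0,\qquad\hat H_\theta Q+\hat B_\theta R=0 .\tag{9}$$

We call the second relation *equation $(\theta)$*. Four consequences will be used repeatedly.

- **(F1)** $\hat N'R=0$, and $\hat N'Q=0$ unless some $w_i=\pm1$. This follows from $\hat NP=0$ and the fact that $C$ has weight $-1$. If all $w_i\ge0$, then $N'$ is a nilpotent linear field mixing variables of equal weight, plus a quadratic form in the variables of weight zero. In particular $N'=0$ if the weights are positive and distinct.
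- **(F2)** If $w_i\neq0$ and $H$ is free of $p_i$, then so is $R$. Indeed, the linear forms in $x$ that annihilate $R$ form a space invariant under $\{B,\cdot\}$. It contains $\{B,x^i\}$ by (9), and $\{B,\cdot\}$ is invertible in weight $w_i$.
- **(F3)** If $e\ne0$ is a combination of coordinate directions of nonzero weight, then $\partial_eB$ contains a momentum. Hence $\widehat{\partial_eB}\,R\ne0$ and $\partial_eH\ne0$.
- **(F4)** The top-degree part of $R$ is annihilated by the first-order part of each $\hat H_{x^i}$.

### 3.2. Construction of the normal forms

**Theorem 3.3.** *Let $P$ be an essential even polynomial of degree at least four in at most four variables. Then $P$ is Virasoro-invariant if and only if, regarded as a polynomial in $p,q,r,s$, it is equivalent to an entry of Table 1. In that case there are symmetries $X(f)$, with $t$-component an arbitrary function $f(t)$, such that $[X(f),X(g)]=X(fg'-f'g)$.*

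| | $P$ | $(w_1,w_2,w_3)$ | $H$ |
|---|---|---|---|
| I | $sR_0(p,q,r)$ | $(0,0,0)$ | $0$ |
| II | $(s+p^3)R_0(q,r)$ | $(\frac13,0,0)$ | $-\frac{x^3}{54}$ |
| III | $(s+p^3+q^3)R_0(r)$ | $(\frac13,\frac13,0)$ | $-\frac{x^3+y^3}{54}$ |
| IV | $(s+p^2q)R_0(r)+q^5S(r)$ | $(\frac25,\frac15,0)$ | $-\frac{x^2y}{10}$ |
| V | $(ps+r^2+p^4)R_0(q)$ | $(\frac13,0,\frac23)$ | $-\frac{z^2p}6-\frac{x^3}{108}$ |
| VI | $(ps+p^6-5p^3r-5r^2)R_0(q)$ | $(\frac15,0,\frac35)$ | $\frac{z^2p}{50}+\frac{x^2z}{150}$ |
| VII | $ps+r^2+p^3q$ | $(\frac13,\frac13,\frac23)$ | $-\frac{z^2p}6-\frac{x^2y}{18}$ |
| VIII | $(\alpha p+\beta q)s+r^2+p^3q+q^4$ | $(\frac13,\frac13,\frac23)$ | $-\frac{z^2(\alpha p+\beta q)}6-\frac{\alpha x^2y}{18}-\frac{\beta(2x^3+y^3)}{108}$ |
| IX | $ps+p^6-5p^3r-5r^2+pq^3$ | $(\frac15,\frac13,\frac35)$ | $\frac{z^2p}{50}+\frac{x^2z}{150}-\frac{y^3}{54}$ |
| X | $ps+r^2+4p^2qr-2p^4q^2+\alpha q^4+\beta p^8$ | $(\frac17,\frac27,\frac47)$ | $-\frac{z^2p}{14}-\frac{xyz}{28}$ |
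| XI | $s(p^3-3q)+3r^2-3p^2qr+3pq^3-\frac{p^5r}5+\frac{p^7q}{35}-\frac{p^{10}}{1575}$ | $(\frac17,\frac37,\frac57)$ | $\frac{3z^2q+2yzp+x^2z+xy^2}{14}$ |

*Table 1. The polynomials $R_0\ne0$ and $S$ are arbitrary, subject to $P$ being even. The constants $\alpha,\beta$ are arbitrary, and not both zero in VIII.*

We prove necessity here and sufficiency in Section 3.3. If $d<4$, add variables of weight zero that do not occur. Relations (8), (9) and (F1)–(F4) are unaffected. Note that $R$ is odd and $Q$ is even.

Write $H=H^{\rm vec}+\gamma(x,y,z)$. By triangularity, $H^{\rm vec}=\xi(y,z)p+\kappa z^2q$, with $\xi$ a weighted homogeneous quadratic form. If $\kappa=0$, factor $\xi$. If $\kappa\neq0$, complete the square in $y$ when $y^2$ occurs, and remove $z^2p$ by adding a multiple of $y$ to $x$. These changes respect the weights. After scaling and relabelling, $H^{\rm vec}$ is one of

$$0,\qquad z^2p,\qquad yzp,\qquad yzp+z^2q,\qquad y^2p+z^2q .$$

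In the second and third cases, a substitution $v\mapsto v+c$ of weight zero removes from $\gamma$ all multiples of $z^2$ and of $yz$, respectively. We put $g(w)=w(3w-1)$ and note that $g\ge-\frac1{12}$.

**Case 1: $H^{\rm vec}=0$.** By (F2), $R$ involves only momenta of weight zero. Since $R$ is odd, we may take $w_3=0$, and $\delta=0$. Then (8) reads $g(w_1)+g(w_2)=0$, so $w_1,w_2<\frac12$. Hence the cubic $H$, having weight one, contains no variable of weight zero.

If $w_1=w_2=0$, then $Q=0$ and we have I. If only $w_1$ is nonzero, then $w_1=\frac13$, $H\propto x^3$ and $Q=p^3S(q,r)$. Equation $(x)$ makes $S$ a nonzero multiple of $R$, giving II.

Let $w_1w_2\ne0$. By (F3), $H(x,y)$ is neither zero nor a cube.

*Subcase 1.1: $w_1\neq w_2$.* Here $H$ is a monomial, say a multiple of $x^2y$. Then $2w_1+w_2=1$, and (8) gives $(w_1,w_2)=(\frac25,\frac15)$. So $Q$ is a combination of $p^2q$, $pq^3$, $q^5$ with coefficients in $\mathbb C[r]$. Equation $(x)$ removes the second coefficient and makes the first a nonzero multiple of $R$. This is IV.

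*Subcase 1.2: $w_1=w_2=\frac13$.* Now $Q$ is cubic in $p,q$, and $N'=N_1+c_0z^2$, where $N_1$ is a nilpotent linear field in $x,y$. We may take $H=x^3+y^3$ or $H=x^2y$.

For $H=x^3+y^3$, equations $(x)$ and $(y)$ give $Q=Q_3(p,q)R(r)$.

For $H=x^2y$, they give $Q=Q_3R+q^3S(r)$, and their compatibility requires $B_{xp}=2B_{yq}$. So $N_1$ has a nonzero diagonal. Being nilpotent, it is then not triangular, and $\hat N_1q$ contains $p$. We have $c_0R''=0$ by (F1), so the coefficient of $pq^2$ in $\hat N'Q=0$ gives $S\propto R$.

In both situations $P$ is $R(r)$ times $s$ plus a binary cubic. Reducing the cubic to its normal form gives one of I–IV.

**Case 2: $H^{\rm vec}=z^2p$.** Here $w_3=(1+w_1)/2$. By (F4) the top-degree part of $R$ is free of $r$, and by (F2) it contains $q$ only if $w_2=0$. So $\delta=kw_1$ for an integer $k\ge0$, and (8) becomes

$$15w_1^2-8kw_1+1+4g(w_2)=0 .\tag{10}$$

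It follows that $w_1>0$ and $k\geq1$. By (F2), $R=p^kR_0(q)$, and $R_0$ is constant if $w_2\ne0$. By (F3), $\gamma$ contains one of

$$x^3,\quad x^2y,\quad x^2z,\quad xy^2,\quad xyz .\tag{11}$$

Its only other possible monomials are $y^3$ and $y^2z$.

*Subcase 2.1: $w_2=0$.* A positive rational root of (10) is $1/j$ with $j\mid15$ and $8k=j+15/j$. So $(k,w_1)$ is $(2,\frac1{15})$, $(2,1)$, $(1,\frac13)$ or $(1,\frac15)$. In each case $B_y=2c_0y$ for a constant $c_0$.

(a) For $w_1=\frac1{15}$, no monomial in (11) has weight one.

(b) For $w_1=1$, we have $\gamma=y^2(\alpha x+\beta z)$ with $\alpha\ne0$. Then (9) gives $R_{qq}=0$, and $\hat N'R=0$ gives $B_x=p$. Equation $(x)$ is $\alpha Q_{qq}=-pR$. The $q$-derivative of equation $(y)$ now gives $(pR)_p=0$, which is false.

(c) For $w_1=\frac13$, we have $\gamma=\alpha x^3+\beta xyz$ and $Q=A_1r^2+A_2p^2r+A_3p^4$, with $A_i\in\mathbb C[q]$. Equation $(p)$ gives $A_1=-R_0/6$. If $\beta=0$, equation $(z)$ gives $A_2=0$. If $\beta\ne0$, then $\hat H_zR=0$ makes $R_0$ constant, and $(y)$ gives $A_2=0$. Finally $(x)$ gives $108\alpha A_3=-R_0$. This is V.

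(d) For $w_1=\frac15$, we have $\gamma=\alpha x^2z$ and $Q=A_1r^2+A_2p^3r+A_3p^6$. Equations $(p)$, $(x)$, $(z)$ give in turn

$$A_1=-\frac{R_0}{10},\qquad A_2=-\frac{R_0}{30\alpha},\qquad A_3=\frac{R_0}{450\alpha^2}.$$

After scaling, this is VI.

*Subcase 2.2: $w_2\ne0$.* Now $R=p^k$ with $k$ odd. If $\gamma$ contains one of the first three monomials in (11), the first relation in (9) forces $k=1$. Each monomial has weight one, and together with (10) this gives the following possibilities.

| monomial | condition | $(w_1,w_2,w_3)$ |
|---|---|---|
| $x^3$ | $w_1=\frac13,\ g(w_2)=0$ | $(\frac13,\frac13,\frac23)$ |
| $x^2z$ | $w_1=\frac15,\ g(w_2)=0$ | $(\frac15,\frac13,\frac35)$ |
| $x^2y$ | $21w_1^2-16w_1+3=0$ | $(\frac13,\frac13,\frac23)$, $(\frac37,\frac17,\frac57)$ |
| $xy^2$ | $9w_1^2-(4k+2)w_1+1=0$ | $(\frac13,\frac13,\frac23)$ |
| $xyz$ | $21w_1^2-(4k+6)w_1+1=0$ | $(\frac17,\frac27,\frac47)$ |

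In the last two rows, rational roots exist only for $k\in\{1,2\}$ and $k\in\{1,4\}$, respectively. Thus $R=p$ throughout.

(a) For $(\frac37,\frac17,\frac57)$, we have $\gamma=\alpha x^2y+\beta y^2z$. Equations $(x)$ and $(y)$ are

$$2\alpha Q_{pq}=-\tfrac37p^2,\qquad\alpha Q_{pp}+2\beta Q_{qr}=-\tfrac17pq .$$

Applying $\partial_p\partial_q$ to the second and using the first gives $-\frac37=-\frac17$, a contradiction.

(b) For $(\frac15,\frac13,\frac35)$, we have $\gamma=\alpha x^2z+\beta y^3$, and $Q$ is a combination of $r^2,p^3r,p^6,pq^3$. The first three coefficients are those of Subcase 2.1(d). Equation $(y)$ makes the last one nonzero. This is IX.

(c) For $(\frac17,\frac27,\frac47)$, we have $\gamma=\mu xyz$. Since $Q$ is even,

$$Q=A_1r^2+A_2p^2qr+A_3p^4q^2+\alpha q^4+\beta p^8 .$$

Equations $(p)$, $(x)$, $(z)$ give $A_1=-\frac1{14}$, $\mu A_2=-\frac17$ and $A_2+4\mu A_3=0$. So $A_1A_3=-A_2^2/8\ne0$, and scaling gives X.

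(d) For $(\frac13,\frac13,\frac23)$, $\gamma$ is a cubic in $x,y$. Equation $(p)$ and evenness give $Q=-r^2/6+Q_4(p,q)$, with $Q_4$ a quartic form. By (F1), $N'=c_0yp$. If $c_0\neq0$, then $Q$ is free of $q$, which contradicts $(y)$. So $N'=0$.

By (F3) we can change $x,y$ linearly so that $\gamma$ is a multiple of $x^3+y^3$ or of $x^2y$. Then $R=\ell=\alpha p+\beta q$, and

$$\gamma_x(\partial)Q_4=-\tfrac13p\ell,\qquad\gamma_y(\partial)Q_4=-\tfrac13q\ell .\tag{12}$$

For $x^3+y^3$ we obtain $Q_4\propto\alpha(p^4+2pq^3)+\beta(q^4+2p^3q)$. For $x^2y$, compatibility forces $\beta=0$, and $Q_4$ is a combination of $p^3q$ and $q^4$.

In both cases the invariant $12a_0a_4-3a_1a_3+a_2^2$ of $Q_4=\sum a_jp^{4-j}q^j$ vanishes. By (12), $Q_4$ is neither zero nor a fourth power. A binary quartic with these properties is either equianharmonic or has a triple root, so it is equivalent to $p^3q+q^4$ or to $p^3q$. For $p^3q$, (12) forces $\ell\propto p$. We obtain VIII and VII.

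**Case 3: $H^{\rm vec}=yzp$.** By (F4) the top-degree part of $R$ is a multiple of $p^k$, with $k$ odd, so $\delta=kw_1$. Since $w_2+w_3=1+w_1$ and $g$ is convex, (8) gives

$$4kw_1\ge9w_1^2+2w_1+1 .$$

Hence $w_1>0$ and $k\ge3$.

By (F2), $R$ is $p^k$ times a polynomial in momenta of weight zero, so we may take $R=p^k$. By (9), $\gamma$ has no multiple of $x^2$. By (F3) it then contains $xy^2$, after possibly exchanging $y$ and $z$. Now (8) becomes

$$21w_1^2-(4k-2)w_1+1=0 .$$

For odd $k$, rationality forces $k=3$, and the weights are $(\frac13,\frac13,1)$ or $(\frac17,\frac37,\frac57)$.

In both cases $\gamma=y^2(\alpha x+\beta y)$ and $B_z=w_3r$. Equation $(z)$ gives $Q_q=-w_3p^2r$, so $Q_{qq}=0$. Equation $(x)$ then gives $\hat B_xR=0$, contrary to (F3). This case is empty.

**Case 4: $H^{\rm vec}=yzp+z^2q$.** The weights are $(1-3e,1-2e,1-e)$ for some rational $e$. By (F4), $\delta=kw_1$ with $k$ odd, and (8) reads

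$$6-30e+42e^2=2k(1-3e).$$

The left side is positive, so $w_1>0$. By (F3), $\gamma$ has a monomial containing $x$. Its weight is $3-je=1$, and $w_1>0$ leaves $j=7,8,9$. These give $k=3,\frac94,\frac{19}9$. Thus $k=3$ and the weights are $(\frac17,\frac37,\frac57)$.

After scaling, $14H=3z^2q+2yzp+\alpha x^2z+\beta xy^2$. The relation $\hat H_zR=0$ gives $R=p^3-3\alpha q$. Write

$$Q=A_1r^2+A_2p^2qr+A_3p^5r+A_4pq^3+A_5p^4q^2+A_6p^7q+A_7p^{10}.$$

Equations $(q)$ and $(p)$ give $A_1=3\alpha$ and $A_2=-3$. Equations $(z)$ and $(y)$ are

$$3qQ_r+pQ_q+\tfrac\alpha2Q_{pp}+5rR=0,\qquad pQ_r+\beta Q_{pq}+3qR=0 .$$

The coefficient of $p^3r$ in the first gives $\alpha A_3=-\frac15$. So $\alpha\neq0$, and we scale it to $1$. The second gives $\beta=1$, $A_4=3$, $A_5=0$ and $A_6=\frac1{35}$. The coefficient of $p^8$ in the first gives $A_7=-\frac1{1575}$. This is XI.

**Case 5: $H^{\rm vec}=y^2p+z^2q$.** The weights are $(1-4e,1-2e,1-e)$. As in Case 4,

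$$6-35e+63e^2=2k(1-4e)$$

with $k$ odd, so $w_1>0$. A monomial containing $x$ has weight $3-je=1$ with $j=9,10,12$. These give $k=6,\frac{19}5,\frac{23}8$, none of which is an odd integer. This case is empty, and necessity is proved.

### 3.3. Construction of the Virasoro generators

For each row of Table 1 put $B=\sum w_ix^ip_i$. Substitution verifies (9), so

$$E=ts+B\in\mathfrak g_0,\qquad Y=\tfrac12t^2s+tB+H\in\mathfrak g_1 .$$

We first find $Z\in\mathfrak g_2$ of weight two with $\partial_tZ=Y$. Try

$$Z=\tfrac16t^3s+\tfrac12t^2B+tH+\Gamma(x,y,z).$$

Its second derivatives involving $t$ or $s$ lie in $\mathfrak g_0$. For the other pairs of variables $\theta,\theta'$ it suffices that

$$\hat\Gamma_{\theta\theta'}R=0,\qquad\hat\Gamma_{\theta\theta'}Q+\hat H_{\theta\theta'}R=0 .\tag{13}$$

*Rows I–IV.* Take $\Gamma=0$.

*Rows V–X.* In VIII, first change $x,y$ so that $\alpha p+\beta q$ becomes $p$. Then $H=\kappa z^2p+\gamma$ and $R=pR_0$, where $R_0=1$ if $H$ contains $y$. Take

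$$\Gamma=\frac{\kappa z^2\gamma_x}{w_1}\quad\text{(V, VII, VIII)},\qquad\Gamma=\frac{\kappa z^2\gamma_x}{3w_1}\quad\text{(VI, IX, X)}.$$

The first relation in (13) is clear, and so is the second when $\theta$ or $\theta'$ is a momentum. In both groups $\Gamma_{zz}=2\kappa\gamma_x/w_1$, so the pair $(z,z)$ follows from equation $(x)$.

For the remaining pairs, $\hat H_{\theta\theta'}R=\gamma_{x\theta\theta'}R_0$, and $\Gamma_{\theta\theta'}$ contains the term $\kappa z^2\gamma_{x\theta\theta'}/w_1$. These cancel by equation $(p)$, which is $\kappa Q_{rr}=-w_1R_0$. The only further terms are multiples of $xz$ in V, VII, VIII and of $yz$ in VII, VIII. They annihilate $Q$.

*Row XI.* Here we use a generating function modelled on those for the additional symmetries of the KP hierarchy [17]. Let

$$T=t+z\varepsilon+y\varepsilon^2+x\varepsilon^3+p\varepsilon^4+3q\varepsilon^5+5r\varepsilon^6+7s\varepsilon^7 .$$

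Then $Y$ is the coefficient of $\varepsilon^7$ in $T^3/42$. Define $Z$ as the coefficient of $\varepsilon^7$ in $T^4/168$. Each second derivative of $Z$ is a multiple of a first derivative of $Y$, so $Z\in\mathfrak g_2$.

It remains to close the algebra. Let $\mathfrak a=\bigoplus_{n\ge1}\mathfrak a_n$ be generated by $Y$ and $Z$, where $\mathfrak a_n\subset\mathfrak g_n$ has weight $n$. Taking the $t$-component is a surjective homomorphism $\pi:\mathfrak a\to t^2\mathbb C[t]\partial_t$. For $n\le4$, the space $\mathfrak a_n$ is spanned by a single element. Also $\partial_t\mathfrak a_n\subset\mathfrak a_{n-1}$ for $n\ge2$.

A nonzero element of $\ker\pi$ of least weight $n$ therefore has $n\ge5$ and is free of $t$ and $s$. Its degree is $n+2$. The variables $x,y,z$ have weights at most $\frac57$ and the momenta have weights at most $0$, so $n\le\frac57(n+2)$. This forces $n=5$, row XI, and a multiple of $z^7$. But $z^7$ is not a symmetry there, since $P_{rr}\ne0$. Hence $\pi$ is an isomorphism.

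Let $e_0=s$, $e_1=E$, and $e_n=\pi^{-1}(t^n\partial_t/n!)$ for $n\ge2$. These span a copy of $\mathfrak w$, and $\partial_te_n=e_{n-1}$. The same count of weights gives $e_n|_{t=0}=0$ for $n\ge7$. Define

$$X(f)=\sum_{n=0}^6f^{(n)}(t)\,e_n|_{t=0}.$$

Then $X(t^n/n!)=e_n$. System (3) and the commutation rule are identities in finitely many derivatives of $f$ and $g$. They hold for polynomials, and therefore for all $f$ and $g$.

No variable of weight zero occurs in $X(f)$, so the construction also covers polynomials in fewer than four variables. Theorem 3.3 is proved. ∎

**Remark 3.1.** Rows III, IV and VII–XI involve all four variables essentially. In at most three variables, the Virasoro-invariant equations are therefore KP and BKP (rows V and VI with $R_0=1$), and the products $sR_0(p,q)$ and $(s+p^3)R_0(q)$.

**Remark 3.2.** For (1), the scaling $X_0$ gives weights $(\frac17,\frac57,\frac47)$, for which the two sides of (8) are $\frac87$ and $\frac27$. The order of (1) is not itself the obstruction, since row X contains equations with leading term $D_x^8$. Up to scaling, the polynomial in row XI is the Adler–Moser polynomial of degree ten [18].

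## 4. Painlevé analysis

Row VII is the Kac–Wakimoto polynomial without its term $p^8$. The corresponding equation is

$$u_{xxxy}+3u_yu_{xx}+3u_xu_{xy}+u_{zz}+u_{xt}=0 .\tag{14}$$

**Theorem 4.1.** *Equation (14) admits the centreless Virasoro algebra*

$$f\partial_t+\Big(\frac{xf'}3-\frac{z^2f''}6\Big)\partial_x+\frac{yf'}3\partial_y+\frac{2zf'}3\partial_z-\Big(\frac{uf'}3-\frac{xyf''}9+\frac{yz^2f'''}{18}\Big)\partial_u .$$

*It fails the Painlevé test of [19], and its bilinear form fails the three-soliton condition.*

*Proof.* The field is $X(f)$ for row VII, written in terms of $u=v_x$.

For the Painlevé test, take $u=u(x,\zeta)$ with $\zeta=y/t$. Put $U=3u_x-\zeta$ and $W=u_\zeta$. Then (14) and the definitions give

$$(W_{xx}+UW)_x=0,\qquad U_\zeta=3W_x-1 .$$

Expand about the non-characteristic manifold $\phi=x+\zeta=0$ as $u=2\phi^{-1}+\sum_{j\ge0}a_j(\zeta)\phi^j$. The coefficient $a_0$ is a resonance and should be arbitrary. We have

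$$U=-6\phi^{-2}+\sum_{j\ge0}U_j\phi^j,\qquad W=-2\phi^{-2}+\sum_{j\ge0}W_j\phi^j .$$

The coefficients of $\phi^{-2},\phi^{-1},\phi,\phi^2$ in $W_{xx}+UW$ must vanish. This gives $U_0=-3W_0$, $U_1=-3W_1$, $U_3=-3W_0W_1$ and

$$2(3W_4-U_4)-W_0(3W_2-U_2)-3W_1^2=0 .\tag{15}$$

The second equation of the system gives

$$6W_1=1-3W_0',\qquad3W_2-U_2=\tfrac12U_1',\qquad3W_4-U_4=\tfrac14U_3' .$$

The left side of (15) therefore equals $-\frac12W_1(3W_0'+6W_1)=-\frac12W_1$.

From $U_0=3a_1-\zeta$ and $W_0=a_1+a_0'$ we get $W_0=\zeta/6+a_0'/2$, and so $W_1=(1-3a_0'')/12$. Thus (15) requires $a_0''=\frac13$, and the test fails.

The three-soliton condition, in the form used in [8], requires

$$\sum_{\sigma_2,\sigma_3=\pm1}P(k_1+\sigma_2k_2+\sigma_3k_3)\,P(k_1-\sigma_2k_2)\,P(k_1-\sigma_3k_3)\,P(\sigma_2k_2-\sigma_3k_3)=0$$

whenever all $P(k_i)=0$. For $P=ps+r^2+p^3q$, take the zeros

$$k_1=(1,1,0,-1),\qquad k_2=(1,0,1,-1),\qquad k_3=(1,0,-1,-1).$$

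The sum is $72-80-80-200=-288\ne0$. ∎

## 5. Conclusion

For scalar Hirota equations of order at least four, Virasoro invariance forces weighted homogeneity and the sum rule (8) in every dimension. In at most four variables it holds exactly for the equations of Table 1, up to complex equivalence. The Kac–Wakimoto equation has a solvable symmetry algebra, which confirms the absence of Virasoro structure reported in [5] once the missing scaling is included.

The strength of the Virasoro test depends on the dimension. In 2+1 dimensions the only irreducible normal forms that pass it are the integrable KP and BKP equations. In 3+1 dimensions it is passed by (14), which fails the same two criteria by which (1) was judged non-integrable.

We have not classified the real forms of Table 1 or the equivalences among its members. In five or more variables we have proved only the necessary condition of Theorem 3.2.

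## References

1. D. David, N. Kamran, D. Levi, P. Winternitz, Phys. Rev. Lett. 55 (1985) 2111.
2. B. Champagne, P. Winternitz, J. Math. Phys. 29 (1988) 1.
3. F. Güngör, On the Virasoro structure of symmetry algebras of nonlinear partial differential equations, SIGMA 2 (2006) 014.
4. M. Senthil Velan, M. Lakshmanan, Lie symmetries, Kac–Moody–Virasoro algebras and integrability of certain (2+1)-dimensional nonlinear evolution equations, arXiv:math-ph/9804017.
5. M. Singh, Infinite dimensional symmetry group, Kac–Moody–Virasoro algebras and integrability of Kac–Wakimoto equation, arXiv:2012.15069.
6. V. G. Kac, M. Wakimoto, Exceptional hierarchies of soliton equations, Proc. Sympos. Pure Math. 49 (1989) 191.
7. S. Sakovich, Integrability study of a four-dimensional eighth-order nonlinear wave equation, arXiv:1607.08408.
8. A. Pekcan, The Kac–Wakimoto equation is not integrable, arXiv:1611.10254.
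9. K. M. Tamizhmani, A. Ramani, B. Grammaticos, Lie symmetries of Hirota's bilinear equations, J. Math. Phys. 32 (1991) 2635.
10. F. Güngör, P. Winternitz, Generalized Kadomtsev–Petviashvili equation with an infinite dimensional symmetry algebra, arXiv:nlin/0109009.
11. D. David, D. Levi, P. Winternitz, Equations invariant under the symmetry group of the Kadomtsev–Petviashvili equation, Phys. Lett. A 129 (1988) 161.
12. J. Lin, (3+1)-dimensional integrable models possessing infinite dimensional Virasoro-type symmetry algebra, Commun. Theor. Phys. 25 (1996) 447.
13. J. Lin, S.-Y. Lou, K.-L. Wang, High-dimensional integrable models with infinitely dimensional Virasoro-type symmetry algebra, Commun. Theor. Phys. 35 (2001) 7.
14. R. Zhdanov, Q. Huang, On realizations of the Witt algebra in $\mathbb R^3$, arXiv:1407.5387.
15. I. M. Singer, S. Sternberg, The infinite groups of Lie and Cartan I, J. Analyse Math. 15 (1965) 1.
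16. A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
17. A. Yu. Orlov, P. Winternitz, J. Math. Phys. 38 (1997) 4644.
18. M. Adler, J. Moser, Commun. Math. Phys. 61 (1978) 1.
19. J. Weiss, M. Tabor, G. Carnevale, The Painlevé property for partial differential equations, J. Math. Phys. 24 (1983) 522.
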